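\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\AO}{\operatorname{AO}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\defn}[1]{\textsl{#1}}

\title{Gray codes for acyclic orientations of even-hole-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flip graph $\AO(G)$ has the acyclic orientations of a graph~$G$ as vertices, two of them being adjacent if they differ in one arc.
It is the graph of regions of the graphic arrangement of~$G$.
It has a Hamiltonian cycle if the arrangement is supersolvable, that is, if $G$ is chordal, and it has none if its two colour classes differ in size.
We determine the largest hereditary class of graphs in which this parity obstruction never occurs.
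It is the class of even-hole-free graphs, and for each such graph with an edge we construct a perfect matching of~$\AO(G)$.
We then prove that $\AO(G)$ has a Hamiltonian cycle for every even-hole-free graph that contains~$K_5$, and for every diamond-free even-hole-free graph with at least two edges.
In particular, all even-hole-free graphs with $n$ vertices and more than $6n$ edges admit a cyclic Gray code.
Hamiltonicity remains open only for certain even-hole-free graphs of clique number 3 or~4.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gray codes and graphs of regions}

A \defn{Gray code} lists a family of objects so that consecutive objects differ in a small change.
It corresponds to a Hamiltonian path in a flip graph, and to a Hamiltonian cycle if the listing is cyclic; see the survey~\cite{Mut}.
Many flip graphs arise from a hyperplane arrangement~$\cH$: the vertices are the regions of~$\cH$, and two regions are adjacent if a single hyperplane separates them.

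Conway, Sloane and Wilks~\cite{CSW} found Hamiltonian cycles in these graphs for reflection arrangements.
Brenner, Cardinal, McConville, Merino and M\"utze~\cite{BCMMM}, and independently K\"orber, Schnieders, Stricker and Walizadeh~\cite{KSSW}, did so for all supersolvable arrangements of rank at least~2.
In the supersolvable case the regions are grouped into paths, one over each region of a smaller arrangement, and the cycle zigzags through these paths.
This paper asks how far Hamiltonicity extends once the paths are no longer available.

\subsection{Acyclic orientations}

We study this question for graphic arrangements.
The regions of the arrangement of a graph~$G$ are the acyclic orientations of~$G$, and adjacent regions differ in the reversal of one arc.
We write $\AO(G)$ for this flip graph, which is also the skeleton of the graphic zonotope.
The arrangement is supersolvable exactly if $G$ is chordal~\cite{Sta}, that is, if $G$ has no \defn{hole}, an induced cycle of length at least~4.

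Savage, Squire and West~\cite{SSW} initiated the classification of the graphs~$G$ for which $\AO(G)$ is Hamiltonian.
They settled chordal graphs, cycles, wheels and ladders.
Pruesse and Ruskey~\cite{PR95} proved that the prism over $\AO(G)$ is always Hamiltonian.
Recently, M\"uhlherr and Poullot~\cite{MP} classified the multipaths, treated trees of odd cycles, and gave conditions under which gluing paths to~$G$ preserves Hamiltonicity.

\subsection{The parity obstruction}

The graph $\AO(G)$ is a connected subgraph of a hypercube, so it is bipartite.
We call it \defn{balanced} if its colour classes have the same size.
This is necessary for a Hamiltonian cycle; see~\cite{SSW,MP}, and~\cite{KL} for general arrangements.
If $G$ is a cycle of length~$k$, then $\AO(G)$ is the $k$-cube with two antipodal vertices removed.
For even~$k$ these two vertices have the same colour, so $\AO(G)$ is not balanced.

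A class of graphs is \defn{hereditary} if it is closed under taking induced subgraphs.
By the example above, a hereditary extension of the theorem on chordal graphs can contain only \defn{even-hole-free} graphs, those in which every hole has odd length.

\subsection{Our results}

Our first result shows that even holes are the only source of the parity obstruction.

\begin{theorem}\label{thm:parity}
For every graph~$G$ the following are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item $G$ is even-hole-free.
\item $\AO(F)$ has a perfect matching for every induced subgraph~$F$ of~$G$ with at least one edge.
\item $\AO(F)$ is balanced for every induced subgraph~$F$ of~$G$ with at least one edge.
\end{enumerate}
\end{theorem}

Our main result turns these matchings into Hamiltonian cycles.
It needs one clique of size five, placed anywhere in the graph, and no elimination ordering.

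\begin{theorem}\label{thm:clique}
If $G$ is even-hole-free and contains~$K_5$, then $\AO(G)$ has a Hamiltonian cycle.
\end{theorem}

A second construction applies to graphs whose cliques may be small.
A vertex is \defn{simplicial} if its neighbours form a clique.
We call a graph \defn{reducible} if its vertices can be deleted one at a time, each being simplicial or of degree~2 at the moment of its deletion.

\begin{theorem}\label{thm:reducible}
If $G$ is even-hole-free, reducible and has at least two edges, then $\AO(G)$ has a Hamiltonian cycle.
\end{theorem}

\subsection{Applications of our results}

\subsubsection{Dense graphs}

Chudnovsky and Seymour~\cite{CS} proved that every nonempty even-hole-free graph has a vertex whose neighbourhood is the union of two cliques.
In the absence of~$K_5$, such a vertex has degree at most~6.
Deleting these vertices repeatedly shows that a $K_5$-free even-hole-free graph on $n$ vertices has at most $6n$ edges.
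Theorem~\ref{thm:clique} thus gives the following.

\begin{corollary}
If $G$ is even-hole-free with $n$ vertices and more than $6n$ edges, then the graphic zonotope of~$G$ has a Hamiltonian cycle.
\end{corollary}

\subsubsection{Diamond-free and $2$-degenerate graphs}

The \defn{diamond} is $K_4$ minus an edge, and a graph is \defn{diamond-free} if it has no induced diamond.
Kloks, M\"uller and Vu\v{s}kovi\'c~\cite{KMV} proved that every nonempty diamond-free even-hole-free graph has a vertex that is simplicial or of degree~2.
These graphs are therefore reducible, and so are all $2$-degenerate graphs.
Theorems~\ref{thm:parity} and~\ref{thm:reducible} yield an exact characterization in both classes.

\begin{corollary}
Let $G$ be diamond-free or $2$-degenerate.
Then $\AO(F)$ has a Hamiltonian cycle for every induced subgraph~$F$ of~$G$ with at least two edges if and only if $G$ is even-hole-free.
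\end{corollary}

Theorem~\ref{thm:reducible} also contains the results of~\cite{SSW} on chordal graphs and odd cycles, and the result of~\cite{MP} on trees of odd cycles.

\subsubsection{The remaining case}

We conjecture that $\AO(G)$ is Hamiltonian for every even-hole-free graph~$G$ with at least two edges.
We do not prove this in full.
The graphs not covered above are the non-reducible ones without~$K_5$.
Each of them has clique number 3 or~4, contains an induced diamond, and has at most $6n$ edges.
For these graphs we obtain only the perfect matching of Theorem~\ref{thm:parity}.
We also make no claim about individual graphs with an even hole, whose flip graphs may or may not be Hamiltonian~\cite{MP}.

\subsection{Outline of the paper}

Section~\ref{sec:background} collects definitions and tools.
In Section~\ref{sec:match} we construct perfect matchings and prove Theorem~\ref{thm:parity}.
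Theorems~\ref{thm:clique} and~\ref{thm:reducible} are proved in Sections~\ref{s:clique} and~\ref{s:reducible}, respectively.

\section{Background and terminology}\label{sec:background}

\subsection{Graphs and orientations}

All graphs are finite and simple, and $N(v)$ is the set of neighbours of~$v$.
The length of a path is its number of edges.
In an acyclic orientation we write $u\leq v$, and say that $u$ \defn{reaches}~$v$, if there is a directed path from~$u$ to~$v$, possibly of length~0.
Every clique is linearly ordered by this relation.
A \defn{sink} is a vertex without outgoing arcs, and a \defn{source} is a vertex without incoming arcs.
Isolated vertices count as both.

\subsection{Gluing cycles}

Let $C$ and~$C'$ be disjoint cycles in some graph, and let $xy$ and~$x'y'$ be edges of $C$ and~$C'$, respectively.
If $xx'$ and~$yy'$ are edges as well, then exchanging $xy,x'y'$ for $xx',yy'$ gives a single cycle on the same vertices.
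We call this \defn{gluing} along $xy$ and~$x'y'$.
It is the basic operation in~\cite{CSW}.

\subsection{Prisms}

The \defn{prism} over a graph~$\Gamma$ has the vertices $(x,i)$ with $x\in V(\Gamma)$ and $i\in\{0,1\}$.
Its edges are $(x,0)(x,1)$ for all vertices~$x$, and $(x,i)(y,i)$ for all edges~$xy$.
Pruesse and Ruskey~\cite{PR95} proved that the prism over $\AO(G)$ has a Hamiltonian cycle for every graph~$G$ with an edge.
Connectivity of~$G$ is immaterial here, as identifying one vertex from each component does not change $\AO(G)$.
We use the following standard consequence.

\begin{lemma}\label{lem:tree}
If $G$ has an edge, then $\AO(G)$ has a spanning tree of maximum degree at most~$3$.
\end{lemma}

\begin{proof}
Project a Hamiltonian cycle of the prism to a walk in $\AO(G)$.
Join every orientation except the initial one to the orientation from which the walk first enters it.
The walk leaves each orientation at most twice, so every vertex of the resulting tree has at most two children.
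\end{proof}

\subsection{Order ideals}

An \defn{ideal} of a finite poset~$P$ is a downward closed subset.
Let $J(P)$ be the graph on the ideals of~$P$ in which two ideals are adjacent if they differ in one element.
Part~(i) of the next lemma goes back to Pruesse and Ruskey~\cite{PR93}; we include a proof.

\begin{lemma}\label{lem:ideals}
Let $P$ be a finite poset.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item The prism over $J(P)$ has a Hamiltonian path from $(\emptyset,0)$ to $(\emptyset,1)$, and one from $(P,0)$ to $(P,1)$.
\item If $P\neq\emptyset$, then the prism over $J(P)-\{\emptyset\}$ has a Hamiltonian path that starts at $(I,0)$ for some one-element ideal~$I$ and ends at $(P,\,|P|\bmod 2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second path in~(i) is obtained from the first one for the dual poset by taking complements.
We construct the first path by induction on~$|P|$, the case $P=\emptyset$ being trivial.
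We show in addition that its second vertex can be $(\{x\},0)$ for any given minimal element~$x$.

Let $J_1$ and~$J_0$ be the subgraphs of~$J(P)$ on the ideals that do and do not contain~$x$.
They are the ideal graphs of the smaller posets $P-x$ and $P-\{p\mid p\geq x\}$, and their least ideals are $\{x\}$ and~$\emptyset$.
If $x$ is the only minimal element, then $J_0=\{\emptyset\}$.
We then go from $(\emptyset,0)$ to $(\{x\},0)$, traverse the prism over~$J_1$ by induction, and step from $(\{x\},1)$ to $(\emptyset,1)$.

Otherwise let $y\neq x$ be another minimal element.
By induction, the prisms over $J_0$ and~$J_1$ have Hamiltonian paths
\[
W_0=(\emptyset,0),(\{y\},0),\ldots,(\emptyset,1)
\quad\text{and}\quad
W_1=(\{x\},0),(\{x,y\},0),\ldots,(\{x\},1).
\]
Start with $(\emptyset,0),(\{x\},0),(\{x\},1)$ and follow $W_1$ backwards to $(\{x,y\},0)$.
Then step to $(\{y\},0)$ and follow $W_0$ to its end.
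This proves~(i).

We prove~(ii) by induction as well.
For $|P|=1$ take the path $(P,0),(P,1)$.
For $|P|\geq 2$ let $x$ be a maximal element, and read second coordinates modulo~2.
By induction we can traverse the prism over the nonempty ideals of $P-x$, ending at $(P-x,|P|-1)$.
From there we step to $(P,|P|-1)$.
The ideals containing~$x$ form a copy of $J(P-\{p\mid p\leq x\})$ with largest ideal~$P$.
By~(i) we can traverse the prism over them, ending at $(P,|P|)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:parity}}\label{sec:match}

For $K\subseteq V(G)$, let $A(G,K)$ be the subgraph of $\AO(G)$ induced by the orientations whose sinks all lie in~$K$.
This graph may be empty, in which case we regard it as having a perfect matching.
We will split $A(G,K)$ by the usual deletion--contraction recursion for orientations with restricted sinks; compare~\cite{GS}.
The new point is that an odd cycle or an odd path survives every step of this recursion.
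That even holes should be the relevant obstacle was suggested by a similar sign cancellation for anticommuting operators in~\cite{ECF}, which the proof does not use.

A \defn{witness} for $(G,K)$ is an induced cycle of~$G$, or an induced path of odd length with both ends in~$K$.

\begin{proposition}\label{prop:match}
If $G$ is even-hole-free and $(G,K)$ has a witness, then $A(G,K)$ has a perfect matching.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|+|K|$.
If $K=\emptyset$, then $A(G,K)$ is empty.
For $x\in K$, we distinguish whether or not $x$ is a sink.
This partitions the vertices of $A(G,K)$ into two sets, which induce copies of
\begin{equation}\label{eq:split}
A\big(G-x,\,(K\cup N(x))\setminus\{x\}\big)\qquad\text{and}\qquad A\big(G,\,K\setminus\{x\}\big).
\end{equation}
Indeed, if $x$ is a sink, then the other sinks are those sinks of $G-x$ that are not adjacent to~$x$.
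It suffices to find~$x$ such that both pairs in~\eqref{eq:split} have a witness.

Suppose first that $G$ has an induced cycle~$C$, and take any $x\in K$.
Then $C$ is a witness for the second pair, and also for the first one if $x\notin C$.
If $x\in C$, then $C-x$ is an induced path with both ends in $N(x)$.
Its length $|C|-2$ is odd, because $C$ is a triangle or an odd hole.
So $C-x$ is a witness for the first pair.

Now suppose that $G$ is a forest, and let $W=(w_0,\ldots,w_\ell)$ be a shortest witness.
No inner vertex of~$W$ lies in~$K$, since one of the two resulting subpaths would be a shorter witness.
If some $x\in K$ lies outside~$W$, then $W$ is a witness for both pairs in~\eqref{eq:split}.
We may thus assume that $K=\{w_0,w_\ell\}$.

If $G$ is disconnected, then $A(G,K)$ is empty.
Otherwise every edge outside~$W$ must point towards~$W$, as an arc pointing away from~$W$ leads to a sink outside~$K$.
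The remaining condition is that no inner vertex of~$W$ is a sink.
It holds exactly if, for some $j\in\{0,\ldots,\ell\}$, all edges of~$W$ point away from~$w_j$.
Consecutive values of~$j$ give adjacent orientations.
Hence $A(G,K)$ is a path on $\ell+1$ vertices, and it has a perfect matching because $\ell$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Assume~(i), and let $F$ be an induced subgraph with an edge.
This edge is a witness for $(F,V(F))$, so Proposition~\ref{prop:match} gives~(ii).
Clearly (ii) implies~(iii).
Finally, (iii) implies~(i), as the flip graph of an even cycle is not balanced.
\end{proof}

\section{Proof of Theorem~\ref{thm:clique}}\label{s:clique}

Throughout this section, $G$ is even-hole-free and $Q$ is a clique of size five.
We classify the orientations of~$G$ by the three largest vertices of~$Q$.
The two smallest vertices will provide a perfect matching, and the three largest ones will provide hexagons that can be glued together.

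\subsection{Inserting a triangle}

Fix a three-element set $T\subseteq Q$, and put $R:=Q\setminus T$.
Let $X_T$ be the set of acyclic orientations of~$G$ in which all edges between $R$ and~$T$ point towards~$T$.
The ten sets~$X_T$ partition the vertices of $\AO(G)$.

For an acyclic orientation~$O$ of $G-T$, let $U(O)$ be the set of vertices that reach a vertex of~$R$ in~$O$.
Note that $R\subseteq U(O)$, and that no arc of~$O$ enters $U(O)$ from outside.
Define
\[
E(O):=\{(t,u)\mid t\in T,\ u\notin T\cup U(O),\ tu\in E(G)\}.
\]
Given a linear order~$\tau$ on~$T$, let $P(O,\tau)$ be the poset on $E(O)$ with
\[
(t',u')\preceq(t,u)\quad\Longleftrightarrow\quad t'\leq_\tau t\ \text{ and }\ u\leq u'\text{ in }O.
\]
For $I\subseteq E(O)$, we write $(O,\tau,I)$ for the following orientation of~$G$.
It agrees with~$O$ on $G-T$, and it orients the edges inside~$T$ from the smaller to the larger end in~$\tau$.
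It has the arc $t\to u$ for each $(t,u)\in I$, and all other edges between $T$ and $G-T$ point towards~$T$.

\begin{lemma}\label{lem:fiber}
The orientations in~$X_T$ are exactly the triples $(O,\tau,I)$ in which $I$ is an ideal of $P(O,\tau)$, and each of them arises from a unique triple.
\end{lemma}

\begin{proof}
An orientation in~$X_T$ determines $O$ and~$\tau$ by restriction.
It has no arc $t\to u$ with $t\in T$ and $u\in U(O)$, since $u$ reaches some $r\in R$ and $r\to t$ is an arc.
So it equals $(O,\tau,I)$ for a unique set $I\subseteq E(O)$.
Suppose that $(t,u)\in I$, $(t',u')\preceq(t,u)$ and $(t',u')\notin I$.
Then $t\to u\leq u'\to t'\leq t$ is a closed directed walk, which is impossible.
Hence $I$ is an ideal.

Conversely, let $I$ be an ideal, and suppose that $(O,\tau,I)$ has a directed cycle.
The cycle meets~$T$, because $O$ is acyclic.
Let $t$ and~$t'$ be consecutive visits to~$T$ along the cycle, where $t=t'$ is allowed.
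If $t\to t'$ is an arc of the cycle, then $t<_\tau t'$.
Otherwise the cycle runs as $t\to u\leq u'\to t'$, with $u\leq u'$ in~$O$.
Then $(t,u)\in I$, so $u\notin U(O)$ and therefore $u'\notin U(O)$.
It follows that $(t',u')\in E(O)\setminus I$.
As $I$ is an ideal, we again get $t<_\tau t'$.
Thus the visits to~$T$ increase strictly all around the cycle, a contradiction.
Finally, $(O,\tau,I)$ lies in~$X_T$ because $R\subseteq U(O)$.
\end{proof}

The next lemma is the only step in this section that uses the absence of even holes.

\begin{lemma}\label{lem:base}
The graph $\AO(G-T)$ has a perfect matching~$M_T$ such that $P(O,\tau)=P(O',\tau)$ for every edge $OO'\in M_T$ and every order~$\tau$.
\end{lemma}

\begin{proof}
Fix a set~$U$ with $R\subseteq U\subseteq V(G-T)$.
We have $U(O)=U$ if and only if all edges between $U$ and the rest of $G-T$ point away from~$U$, and the restriction of~$O$ to $G[U]$ has all its sinks in~$R$.
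Consequently, the orientations with $U(O)=U$ and a prescribed acyclic restriction to $G-T-U$ induce a copy of $A(G[U],R)$.
These copies partition the vertices of $\AO(G-T)$.

The edge joining the two vertices of~$R$ is a witness for $(G[U],R)$.
By Proposition~\ref{prop:match}, each copy has a perfect matching, and we let $M_T$ be the union of these matchings.
A directed path that starts outside~$U$ stays outside~$U$.
So $P(O,\tau)$ depends only on $\tau$, on~$U$, and on the restriction of~$O$ to $G-T-U$, and the lemma follows.
\end{proof}

\subsection{Constructing the cycle}

We call the orientations $(O,\tau,\emptyset)$ the \defn{top vertices} of~$X_T$.
In them, all edges between $T$ and $G-T$ point towards~$T$.
For fixed~$O$, the six top vertices form a hexagon in $\AO(G)$.
Three of its edges exchange the two smallest elements of~$\tau$, and we call them \defn{lower} edges.
The other three exchange the two largest elements, and we call them \defn{upper} edges.
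For $t\in T$, let $e_T(O,t)$ be the upper edge along which $t$ is the smallest element of~$\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
We first build a cycle through all top vertices, and then insert the remaining vertices into its upper edges.

\smallskip
\emph{Step 1: one cycle for each~$T$.}
The graph $G-T$ has an edge, so by Lemma~\ref{lem:tree} there is a spanning tree of $\AO(G-T)$ with maximum degree at most~3.
Colour its edges properly with the three elements of~$T$.
If $OO'$ is a tree edge, then $(O,\tau,\emptyset)$ and $(O',\tau,\emptyset)$ are adjacent for every~$\tau$.
For a tree edge $OO'$ of colour~$t$, glue the hexagons of $O$ and~$O'$ along the lower edges in which $t$ is the largest element.
The colouring is proper, so no lower edge is needed twice.
As the gluings follow a spanning tree, they produce a single cycle~$C_T$ through all top vertices of~$X_T$.
This cycle contains all upper edges.

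\smallskip
\emph{Step 2: joining the ten cycles.}
Fix an acyclic orientation of $G-Q$, and direct all edges between $G-Q$ and~$Q$ towards~$Q$.
Write $[q_1q_2q_3q_4q_5]$ for the orientation of~$G$ obtained by ordering $Q$ as $q_1<\cdots<q_5$.

Let $T=\{x,p,r\}$ and $T'=\{y,p,r\}$ with $x\neq y$, and let $z$ be the fifth vertex of~$Q$.
Then $[zyxpr]$ and $[zyxrp]$ are joined by an upper edge of the form $e_T(O,x)$.
Likewise, $[zxypr]$ and $[zxyrp]$ are joined by an upper edge of the form $e_{T'}(O',y)$.
Reversing the arc between $x$ and~$y$ maps the ends of the first edge to those of the second.
So we can glue $C_T$ and~$C_{T'}$ along these two edges.

Identify $Q$ with $\{1,\ldots,5\}$, and perform this gluing for each pair of consecutive triples in the sequence
\[
123,\ 234,\ 345,\ 145,\ 125,\ 124,\ 134,\ 135,\ 235,\ 245.
\]
The sequence contains every triple once, and an element that enters in one step never leaves in the next.
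Hence the two gluings at a triple~$T$ use upper edges $e_T(\cdot,t)$ for two different values of~$t$.
We obtain a cycle~$C$ through all top vertices with the following property:
\begin{equation}\label{eq:spare}
\text{for all $T$ and $t\in T$, there is at most one $O$ with $e_T(O,t)\notin C$.}
\end{equation}

\smallskip
\emph{Step 3: inserting the other vertices.}
Consider a triple~$T$, an element $t\in T$, and an edge $O_0O_1\in M_T$.
By Lemma~\ref{lem:base} we have $E(O_0)=E(O_1)=:S$.
If $S=\emptyset$, then all vertices of~$X_T$ that restrict to $O_0$ or~$O_1$ are top vertices, and there is nothing to insert.
So assume that $S\neq\emptyset$.
By~\eqref{eq:spare} we may choose the indices so that $e_T(O_0,t)$ lies on~$C$.
Its ends are $(O_0,\tau,\emptyset)$ and $(O_0,\tau',\emptyset)$, where $\tau$ and~$\tau'$ are the two orders with smallest element~$t$.

Put $P:=P(O_0,\tau)=P(O_1,\tau)$.
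By Lemma~\ref{lem:fiber}, the map $(I,i)\mapsto(O_i,\tau,I)$ embeds the prism over $J(P)$ into $\AO(G)$.
Lemma~\ref{lem:ideals}~(ii) gives a path~$W$ through exactly the vertices $(O_i,\tau,I)$ with $i\in\{0,1\}$ and $I\neq\emptyset$.
It starts at a neighbour of $(O_0,\tau,\emptyset)$ and ends at $(O_\varepsilon,\tau,S)$, where $\varepsilon:=|S|\bmod 2$.

In the same way we get a path~$W'$ for~$\tau'$.
The poset $P(O_0,\tau')$ may differ from~$P$, but it has the same ground set~$S$.
Therefore $W'$ ends at $(O_\varepsilon,\tau',S)$, with the same index~$\varepsilon$.
The last vertices of $W$ and~$W'$ differ only in one arc inside~$T$, so they are adjacent.
We can thus replace the edge $e_T(O_0,t)$ of~$C$ by the path
\[
(O_0,\tau,\emptyset),\ W,\ W'\text{ reversed},\ (O_0,\tau',\emptyset).
\]

We do this for all choices of $T$, $t$ and $O_0O_1\in M_T$.
Different choices replace different edges of~$C$.
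By Lemma~\ref{lem:fiber}, every orientation that is not a top vertex is inserted for exactly one choice.
The result is a Hamiltonian cycle of $\AO(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reducible}}\label{s:reducible}

At a simplicial vertex we use the zigzag method of~\cite{SSW,BCMMM}.
At a vertex of degree~2 the zigzag misses some orientations, and we will insert them in pairs.
M\"uhlherr and Poullot~\cite{MP} glue paths of even length under a certain parity condition.
Here the pairs come from Theorem~\ref{thm:parity}, applied to a contracted graph.

\begin{lemma}\label{lem:contract}
Let $G$ be even-hole-free, and let $v$ be a vertex with exactly two neighbours $a$ and~$b$, which are not adjacent.
Suppose that $G-v$ has an edge.
Let $Z$ be the set of acyclic orientations of $G-v$ in which neither of $a,b$ reaches the other.
Then the subgraph of $\AO(G-v)$ induced by~$Z$ has a perfect matching.
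\end{lemma}

\begin{proof}
A common neighbour of $a$ and~$b$ other than~$v$ would create a hole of length~4.
So identifying $a$ and~$b$ in $G-v$ to a new vertex~$m$ gives a simple graph~$G^*$, whose edges correspond bijectively to those of $G-v$.
An orientation of~$G^*$ is acyclic if and only if the corresponding orientation of $G-v$ lies in~$Z$.
Hence $Z$ induces a copy of $\AO(G^*)$.
By Theorem~\ref{thm:parity}, it suffices to show that $G^*$ is even-hole-free.

Let $C$ be a hole of~$G^*$.
If $m\notin C$, then $C$ is a hole of~$G$.
Otherwise, each of the two neighbours of~$m$ on~$C$ is adjacent to exactly one of $a,b$, and the other vertices of $C-m$ are adjacent to neither.
If both neighbours are adjacent to the same one of $a,b$, then replacing $m$ by this vertex gives a hole of~$G$ of length~$|C|$.
If not, then replacing $m$ by the path $a,v,b$ gives a hole of~$G$ of length $|C|+2$.
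In all cases $|C|$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reducible}]
We use induction on the number of vertices.
Let $v$ be the first vertex in a deletion order that shows $G$ to be reducible.
Then $G-v$ is reducible and even-hole-free.
If $v$ is isolated, then $\AO(G)=\AO(G-v)$ and we are done by induction.
If $G-v$ has no edge, then $v$ has degree~2 and $\AO(G)$ is a $4$-cycle.

In all other cases, $\AO(G-v)$ is a single edge or, by induction, has a Hamiltonian cycle.
Either way, its vertices can be listed as $O_1,\ldots,O_k$, with $k$ even, so that cyclically consecutive ones are adjacent.
For each orientation~$O$ of $G-v$, let $O^-$ and~$O^+$ be the extensions in which $v$ is a source and a sink, respectively.

Suppose that we have chosen, for each~$O$, a path from $O^-$ to~$O^+$ that consists of extensions of~$O$.
Traverse the path of~$O_i$ forwards for odd~$i$ and backwards for even~$i$.
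As $k$ is even, this gives a cycle in $\AO(G)$, which we call the \defn{zigzag cycle}.

If $v$ is simplicial, then all extensions of~$O$ form such a path, obtained by moving $v$ through the linear order on $N(v)$.
The zigzag cycle is then Hamiltonian.

Otherwise $N(v)=\{a,b\}$, where $a$ and~$b$ are not adjacent.
There are two further candidates for extensions of~$O$, namely $O^1$ with $a\to v\to b$ and $O^2$ with $b\to v\to a$.
Both are acyclic if $O$ lies in the set~$Z$ of Lemma~\ref{lem:contract}, and exactly one of them is acyclic otherwise.
For each~$O$ choose an acyclic~$O^j$, and form the zigzag cycle from the paths $O^-,O^j,O^+$.
It misses exactly one extension of each $O\in Z$, and nothing else.

Take a perfect matching on~$Z$ from Lemma~\ref{lem:contract}, and process its edges $OD$ one after the other.
When $OD$ is processed, the current cycle still contains the chosen paths from $O^-$ to~$O^+$ and from $D^-$ to~$D^+$.
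Delete their two middle vertices.
Two paths remain, and each of them joins one of $O^-,O^+$ to one of $D^-,D^+$.
We reconnect them in one of two ways, as in Kotzig's argument for Euler tours with forbidden transitions~\cite{Kot}.
\begin{itemize}[leftmargin=6mm]
\item If the remaining paths join $O^-$ to~$D^-$ and $O^+$ to~$D^+$, then add the paths
\[ O^-,O^1,D^1,D^+\qquad\text{and}\qquad O^+,O^2,D^2,D^-. \]
\item If they join $O^-$ to~$D^+$ and $O^+$ to~$D^-$, then add the paths
\[ O^-,O^1,D^1,D^-\qquad\text{and}\qquad O^+,O^2,D^2,D^+. \]
\end{itemize}
In both cases we obtain a single cycle.
It contains all eight extensions of $O$ and~$D$, and it agrees with the previous cycle elsewhere.
Once all matching edges have been processed, the cycle is Hamiltonian.
\end{proof}

\end{document}
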